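# A Direct Proof that Maximum-Likelihood Decoding of Reed-Solomon Codes is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract**

Guruswami and Vardy proved that maximum-likelihood decoding of Reed-Solomon codes is NP-hard. With a second reduction, they proved that it stays hard when the code may be preprocessed. Cheng and Murray later shortened the algebra in the first proof, taking the hardness of a subset-sum problem as known. We remove the chain of combinatorial reductions on which these arguments rest. The evaluation points of our code are simply the rows of the truth tables of the gates in a verifier circuit, and the reduction is justified by two lemmas of one paragraph each. The code depends only on the length of the input, so the same reduction proves both theorems.

## 1. Introduction

Let $\mathcal D=\{x_1,\dots,x_n\}$ be a set of $n$ elements of a finite field $\mathbb F_q$. The Reed-Solomon code with evaluation set $\mathcal D$ and dimension $k$ is

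$$\mathbb C_q(\mathcal D,k)\;\stackrel{\rm def}{=}\;\bigl\{(f(x_1),\dots,f(x_n)) \,:\, f\in\mathbb F_q[X],\ \deg f<k\bigr\}.$$

A maximum-likelihood decoder must find a codeword nearest to a given vector in the Hamming distance $d(\cdot,\cdot)$. We study the decision version of this task.

**Problem:** MAXIMUM-LIKELIHOOD DECODING OF REED-SOLOMON CODES (MLD-RS)
**Instance:** Positive integers $m,k,w$, a set $\mathcal D$ of $n$ elements of $\mathbb F_{2^m}$, and a vector $\underline y\in\mathbb F_{2^m}^n$.
**Question:** Does $\underline y$ lie within distance $w$ of $\mathbb C_{2^m}(\mathcal D,k)$?

Field elements are written as $m$-bit vectors, modulo an irreducible binary polynomial of degree $m$. Shoup's algorithm [15] finds such a polynomial deterministically in time polynomial in $m$.

Berlekamp, McEliece, and van Tilborg [4] showed that decoding general linear codes is NP-hard. Bruck and Naor [5] and Lobstein [14] showed that preprocessing the code does not remove the difficulty. Guruswami and Vardy [11] carried both results over to Reed-Solomon codes. Their main theorem states that MLD-RS is NP-complete. Later work [9, 16] reaches smaller decoding radii, in large characteristic and by considerably longer arguments.

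The simplest earlier proof known to us is that of Cheng and Murray [6]. They replace the determinants and dual codes of [11] by the formula for the sum of the roots of a polynomial. This reduces to MLD-RS the question whether a prescribed number of distinct elements of $\mathcal D$ have a prescribed sum. The hardness of that question is not proved in [6]. It can be supplied by the encoding of THREE-DIMENSIONAL MATCHING used in [4, 11], so that the whole argument runs

$$\text{NP}\to\text{SAT}\to\text{3-SAT}\to\text{3-DM}\to\text{subset sum in }\mathbb F_{2^m}\to\text{MLD-RS}.$$

The most intricate link is the one into 3-DM, due to Karp [12]. Its textbook version needs three families of gadgets [10, Section 3.1.2]. Hardness with preprocessing requires one more construction, which [11] adapts from [14].

We keep the last link, which is Lemma 2 below, and go to it straight from the circuit that verifies an NP witness. The idea is as follows. A sum modulo 2 cannot count the true literals in a clause, but it can test whether two bits are equal. A wire has only two ends, so this is the only test that a circuit needs. We let each gate choose a row of its truth table, and give each wire one coordinate in which the choices at its two ends must cancel. No gadgets are required, and the input to the circuit affects only the received vector.

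This encoding has several antecedents. Using one vector per local assignment, with coordinates that enforce consistency, is familiar from Arora, Babai, Stern, and Sweedyk [1]. Placing variables on edges and constraints on vertices is the viewpoint of Forney's normal graphs [8]. An encoding of NAND circuits as integer subset sums, with one base-4 digit per wire, appears in [3]. Fixing the constraint structure while the instance varies is the idea behind the universal factor graphs of Feige and Jozeph [7]. Our contribution is to use such an encoding to replace both reductions of [11].

Section 2 proves the main theorem (Theorem 3), and Section 3 reads off the version with preprocessing (Theorem 4). Section 4 discusses the extent of the simplification and records two consequences.

## 2. MLD-RS is NP-complete

Fix a language $L\in\mathrm{NP}$. Apart from Shoup's algorithm, we use only the standard simulation of a polynomial-time verifier by circuits, which underlies the Cook-Levin theorem [2, Section 6.1]:

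> Given $\ell\geqslant1$, one can construct in time polynomial in $\ell$ a circuit $V_\ell(u,a)$ of two-input NAND gates, such that a string $u\in\{0,1\}^\ell$ belongs to $L$ if and only if $V_\ell(u,a)=1$ for some witness $a$.

To exclude degenerate cases, append $\ell$ double negations to the output. The circuit then has at least $2\ell$ NAND gates, and its output comes from one of them.

We count each witness bit as a gate with no incoming wires. A value that is used several times leaves its origin on several separate wires. Thus every wire is either **internal**, joining two gates, or **external**, touching just one. The external wires are the output wire and the wires leaving the inputs $u_1,\dots,u_\ell$. The **prescribed bit** of an external wire is $1$ for the output wire, and $u_i$ for a wire leaving $u_i$.

A **state** of a gate $g$ is an assignment $s$ of bits to the wires touching $g$, in which all outgoing wires carry the same bit. If $g$ is a NAND gate, this must be the NAND of the two incoming bits. So a NAND gate has four states, the rows of its truth table, and a witness gate has two (or one, if it is unused).

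Call a choice of one state per gate **consistent** if the two ends of each internal wire give it the same bit, and each external wire receives its prescribed bit. An accepting computation $V_\ell(u,a)=1$ gives a consistent choice. Conversely, given a consistent choice, read $a$ from the witness gates. By induction along the circuit, every wire carries its value in the computation on $(u,a)$, so $V_\ell(u,a)=1$. Hence

$$u\in L\quad\Longleftrightarrow\quad\text{there is a consistent choice of states.}\tag{1}$$

The following conversion procedure turns $u\in\{0,1\}^\ell$ into an instance of MLD-RS.

**A. THE INTEGER PARAMETERS:** Let $t$ be the number of gates, $m$ the number of gates plus the number of wires, and $n$ the total number of states. Set $k=t-1$ and $w=n-t$. Both are positive, since there are at least two NAND gates.

**B. THE EVALUATION SET:** Let $q=2^m$. Label the $m$ basis elements of $\mathbb F_q$ over $\mathbb F_2$ by the gates and the wires, writing $\alpha_g$ for a gate $g$ and $\alpha_e$ for a wire $e$. For each gate $g$ and each state $s$ of $g$, put

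$$x_{g,s}\;\stackrel{\rm def}{=}\;\alpha_g+\sum_{e\text{ touching }g}s(e)\,\alpha_e .\tag{2}$$

These $n$ elements are distinct, because $g$ and $s$ can be read from their coordinates. They form the set $\mathcal D=\{x_1,\dots,x_n\}$.

**C. THE TARGET VECTOR:** Let $b(e)$ be the prescribed bit of the external wire $e$, and put

$$\gamma\;\stackrel{\rm def}{=}\;\sum_{g}\alpha_g+\sum_{e\text{ external}}b(e)\,\alpha_e,\qquad P(X)\;\stackrel{\rm def}{=}\;X^t-\gamma X^{t-1}.\tag{3}$$

Set $\underline y=(P(x_1),\dots,P(x_n))$.

Since $n\leqslant4t$, and both $t$ and $m$ are polynomial in $\ell$, the procedure runs in deterministic polynomial time.

**Lemma 1.** *The string $u$ belongs to $L$ if and only if some $t$ distinct elements of $\mathcal D$ add up to $\gamma$.*

*Proof.* Each $\alpha_g$ occurs in $\gamma$, and among the points (2) it occurs only in those belonging to $g$. A set of $t$ points with sum $\gamma$ must therefore contain a point of each of the $t$ gates, and hence exactly one. Now take any choice of one state $s_g$ per gate, and consider $\sum_g x_{g,s_g}$. Its coefficient at each $\alpha_g$ is $1$. Its coefficient at an internal wire $e$ joining $g$ and $h$ is $s_g(e)+s_h(e)$, and at an external wire $e$ touching $g$ it is $s_g(e)$. The corresponding coefficients of $\gamma$ are $1$, $0$, and $b(e)$. So the sum equals $\gamma$ precisely when the choice is consistent, and the lemma follows from (1). ∎

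The next lemma is the observation of Cheng and Murray [6, Section 2]. We include its proof.

**Lemma 2.** *The vector $\underline y$ is within distance $w$ of $\mathbb C_q(\mathcal D,k)$ if and only if some $t$ distinct elements of $\mathcal D$ add up to $\gamma$.*

*Proof.* Let $\deg f<k=t-1$. The codeword of $f$ is within distance $n-t$ of $\underline y$ if and only if $P-f$ has at least $t$ roots in $\mathcal D$. As $P-f$ is monic of degree $t$, this means that

$$f(X)=P(X)-\prod_{x\in S}(X-x)$$

for some $t$-element set $S\subseteq\mathcal D$. For any such set $S$, the right-hand side equals $\bigl(\sum_{x\in S}x-\gamma\bigr)X^{t-1}$ plus terms of lower degree. It therefore has degree less than $k$ exactly when $\sum_{x\in S}x=\gamma$. ∎

**Theorem 3.** *MLD-RS is NP-complete.*

*Proof.* The problem is in NP, with a polynomial $f$ of degree less than $\min\{k,n\}$ as the certificate. By Lemmas 1 and 2, the conversion procedure is a polynomial-time many-one reduction to MLD-RS from the arbitrary language $L\in\mathrm{NP}$. ∎

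## 3. Hardness of MLD-RS with preprocessing

Suppose now that the code is fixed in advance and may be studied for as long as we like. As in [5, 11], this is modeled by allowing each code its own decoding circuit, whose only input is $\underline y$.

No new construction is needed, because Steps A and B never look at $u$. Take $L$ to be SAT, encoded in binary. Write $m_\ell,n_\ell,k_\ell,w_\ell,\mathcal D_\ell$ for the data produced from $V_\ell$, and let $\mathcal C_\ell=\mathbb C_{2^{m_\ell}}(\mathcal D_\ell,k_\ell)$. This code is specified in time polynomial in $\ell$, and its length is at least $8\ell$.

**Theorem 4.** *Unless $\mathrm{NP}\subseteq\mathrm{P/poly}$, the explicit Reed-Solomon codes $\mathcal C_1,\mathcal C_2,\dots$ have no maximum-likelihood decoding circuits of size polynomial in $m_\ell+n_\ell$. The same holds for circuits that only decide whether their input is within distance $w_\ell$ of $\mathcal C_\ell$.*

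*Proof.* A nearest codeword reveals the distance to the code, so it suffices to prove the second claim. Step C computes $\underline y$ from $u$ in polynomial time, and hence by a circuit of size polynomial in $\ell$. Feed its output to the supposed circuit for $\mathcal C_\ell$. By Lemmas 1 and 2, the result decides SAT on all inputs of length $\ell$, and its size is polynomial in $\ell$. ∎

By the theorem of Karp and Lipton [13], the inclusion $\mathrm{NP}\subseteq\mathrm{P/poly}$ would collapse the polynomial hierarchy to its second level. Thus Theorem 4 recovers [11, Theorem 8].

## 4. Discussion and open problems

We first delimit what has been simplified. The algebraic step is that of [6], and we have not shortened it. A reader who grants the NP-completeness of 3-DM, and wants only Theorem 3, can combine [4] and [6] into a proof about as short as Section 2. The saving is in the complete argument. Lemma 1 replaces the reductions to 3-SAT, to 3-DM, and from 3-DM to subset sum. It also replaces the separate construction for preprocessing in [11, Section 3].

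---

Two further statements of [11] follow from the same procedure. The first concerns *deep holes*, which are the vectors whose distance from the code equals its covering radius $n-k$. In our instances $w=n-k-1$. The distance from $\underline y$ to the code is at least $w$, since $P-f$ has at most $t$ roots. It is at most $w+1$, by interpolation at $k$ points. So $\underline y$ is a deep hole if and only if $u\notin L$.

**Corollary 5.** *Recognizing deep holes of Reed-Solomon codes is coNP-hard. For the codes $\mathcal C_\ell$, it cannot be done by polynomial-size circuits unless $\mathrm{NP}\subseteq\mathrm{P/poly}$.*

The second is that the characteristic may be any fixed prime $p$. Work in $\mathbb F_{p^m}$, which Shoup's algorithm also constructs in polynomial time. In (2), attach a minus sign to the wires entering $g$. In (3), attach a minus sign to the wires leaving the inputs $u_i$. An internal wire from $g$ to $h$ then has coefficient $s_g(e)-s_h(e)$, and the rest of the argument is unchanged.

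---

Our proof shares two limitations with the original. The field is exponentially larger than the evaluation set, and the decoding radius is only one less than the covering radius. Wan and Zhang [16] have recently proved hardness at radius $n-k-\lfloor n^{\beta}\rfloor$ for every fixed rational $0<\beta<1/2$, over extension fields of growing characteristic. They leave open the cases of full-length codes and of a gap linear in $n$. It would be interesting to know whether a polynomial gap can be reached in characteristic 2 by an argument as elementary as the one given here.
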